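\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large Bulk Gravitons from a Higher-Dimensional Black Hole:\\[3mm]
Scalar Dominance and Bounds at All Energies}

\bigskip\bigskip
{\bf Abstract}
\end{center}
We study graviton emission by a $(4+n)$-dimensional Schwarzschild black hole.
For scalar-type perturbations we derive the low-energy absorption probability
in closed form, with an error estimate, for every $n\ge1$ and every partial
wave. It always exceeds the vector one, and scalar modes carry more than
$61\%$ of the low-energy flux. This reverses the vector dominance reported
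earlier. For tensor and vector modes we then lift the restriction to low
energies. Writing the number of quanta per mode as $1/(e^{\omega/T_H}+X)$, we
prove that $X>3$ and that $X$ never falls below its low-energy form. These
bounds become exact as $\omega\to\infty$ and $\omega\to0$, respectively. Thus
$(e^{\omega/T_H}-1)/(e^{\omega/T_H}+3)$, known as the limit of the greybody
factor at large imaginary frequency, is a strict upper bound at every real
frequency. The bounds also hold for gravitons in four dimensions, and we show
that they fail for the scalar modes in five.

\section{Introduction}

Extra spatial dimensions are a common ingredient of string theory and of
brane-world models \cite{ADD,RS}. A black hole much smaller than these
dimensions is a $(4+n)$-dimensional object and, once its charge and spin are
gone, it evaporates \cite{Hawking} as a Schwarzschild black hole
\cite{Tang}. Gravitons can escape into the bulk in all such models. Their
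spectrum is the thermal one multiplied by an absorption probability, which
differs for the tensor, vector and scalar perturbations classified by Kodama
and Ishibashi \cite{KI}.

The tensor and vector probabilities were found at low energy by Creek,
Efthimiou, Kanti and Tamvakis \cite{CEKT} and by Cardoso, Cavagli\`a and
Gualtieri \cite{CCG}; intermediate energies were studied by WKB methods in
\cite{CNS}. The scalar sector is harder. In \cite{CEKT} a part of its
potential was frozen at its horizon value, and vector modes were found to
dominate the emission for every $n$. In \cite{CCG} the sector was described
by a numerical fit, which points instead to a scalar probability above the
vector one. Static scalar perturbations are known to be solvable
\cite{IK,KS,Hui}, and near-zone response coefficients have been studied in
\cite{Char}, but we have not found the scalar absorption probability derived
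in closed form.

Less is known analytically away from low energies. The rigorous bounds in
common use \cite{BV,Opt} limit the absorption probability from below (see
\cite{KZ} for a review). Using the monodromy method of \cite{MN}, Neitzke
\cite{Neitzke} showed that the greybody factor approaches
$(e^{\omega/T_H}-1)/(e^{\omega/T_H}+3)$ at large \emph{imaginary} frequency,
and noted that this does not apply directly to the real spectrum. The result
was extended to the three graviton sectors in \cite{HNS}. We borrow from
these works the idea of following the wave to the singularity. Continuation
to the interior is also the subject of the very recent preprint
\cite{Interior}. We have not been able to examine its full text, and claim no
priority for the continuation itself or for the identity (\ref{AX}) below.

In this article we first determine the low-energy scalar probability exactly,
Eq.~(\ref{PS}), and show that scalar rather than vector modes dominate the
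low-energy emission. We then prove the bounds (\ref{main}) on the tensor and
vector probabilities. They hold for all energies, partial waves and
dimensions, and contain the low-energy formulae of \cite{CEKT,CCG} as a
limit. To our knowledge, both results are new.

\section{Theoretical Framework}

In units where the horizon radius is $r_H=1$, the background is
\beq
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{n+2}\,,\qquad
f=1-x\,,\qquad x=r^{-p}\,,\qquad T_H=\frac{p}{4\pi}\,.
\eeq
Here and below $p=n+1$ and $N=n+2$. Unless stated otherwise, $n\ge1$ and the
angular momentum number is $l\ge2$. We also write
\beq
\lambda=l(l+p)\,,\quad m=\lambda-N=(l-1)(l+N)\,,\quad
\nu=l+\frac p2\,,\quad L=\frac lp\,,\quad \Lambda=L(L+1)\,.
\eeq
Each type of perturbation obeys a master equation \cite{KI}
\beq
\frac{d^2\Phi}{dr_*^2}+(\omega^2-V)\,\Phi=0\,,\qquad
r_*=r-\int_r^\infty\frac{dr'}{r'^{\,p}-1}\,.
\label{master}
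\eeq
The tensor ($\kappa=-1$) and vector ($\kappa=3$) potentials are
\beq
V_{T,V}=\frac f{r^2}\Big[\nu^2-\frac14-\frac{\kappa N^2}4\,x\Big]\,.
\eeq
The scalar potential is $V_S=f{\cal Q}/(16r^2H^2)$, where $H=m+cx$,
$c=N(N+1)/2$ and
\begin{align}
{\cal Q}={}&N^4(N+1)^2x^3
+N(N+1)\big[4(2N^2-3N+4)m+N(N+1)(N-2)(N-4)\big]x^2\nonumber\\
&-12N\big[(N-4)m+N(N+1)(N-2)\big]mx+16m^3+4N(N+2)m^2\,.
\label{Qpoly}
\end{align}
For $\omega>0$, let $\psi$ be the solution that behaves as $e^{i\omega r_*}$
at infinity. At the horizon
$\psi\simeq a\,e^{i\omega r_*}+b\,e^{-i\omega r_*}$, and
\beq
|a|^2-|b|^2=1\,,\qquad |\cA_l|^2=|a|^{-2}\,,
\label{defA}
\eeq
where $|\cA_l|^2$ is the absorption probability. Wronskians, taken with
respect to the tortoise coordinate, are denoted by $\cW$.

\section{Solving the Field Equations}

We first construct the solutions near the horizon and far from it, which is
enough at low energy. We then continue $\psi$ to complex $r$ and obtain an
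expression valid at any energy.

\subsection{The Near-Horizon Regime}

Let $\varphi$ be the solution that behaves as $e^{-i\omega r_*}$ at the
horizon. Since $V=O(e^{pr_*})$ there, $\varphi$ is analytic in $\omega$ near
$\omega=0$ at fixed $r$, and $\overline{\varphi(\omega)}=\varphi(-\omega)$
for real $\omega$. Hence
\beq
\varphi=u+i\omega u_1+O(\omega^2)\,,
\label{phi}
\eeq
with $u$ and $u_1$ real. The function $u$ is the static solution with
$u(1)=1$. We shall need only the constant $C$ in $u\simeq C\,r^{\nu+1/2}$ at
large $r$. We use the variable $\rho=r^p$, with $\Delta=\rho(\rho-1)$, and in
this subsection a prime denotes $d/d\rho$.

\bigskip\noindent{\it A. Tensor and Vector Perturbations}\medskip

\noindent With $u=r^{N/2}y$, the static equation reads
\beq
(\Delta y')'=\Big(\Lambda-\frac{G^2}\rho\Big)y\,,\qquad
G^{(T)}=0\,,\qquad G^{(V)}=\frac Np\,.
\label{static}
\eeq
Its regular solution is $y=\rho^G\,{}_2F_1(G-L,G+L+1;1;1-\rho)$, and the
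large-$\rho$ limit gives
\beq
C^{(T,V)}=\frac{\Gamma(1+2L)}{\Gamma(1+L+G)\,\Gamma(1+L-G)}\,.
\label{CTV}
\eeq

\bigskip\noindent{\it B. Scalar Perturbations}\medskip

\noindent Let $g=r^{1-N/2}/H$ and $e_0=N^2-1$. Differentiation gives
\beq
\frac{r^2}{fg}\frac{d^2g}{dr_*^2}=\frac{N(N-2)}4-\frac{(N-2)(3N-2)}4\,x
+\frac{p^2cx^2}H-\frac{2p^2mc\,x(1-x)}{H^2}\,.
\eeq
Adding $\lambda(1-e_0x/H)$ and multiplying by $16H^2$ reproduces the four
coefficients of (\ref{Qpoly}). Therefore
$V_S=g^{-1}d^2g/dr_*^2+\lambda fr^{-2}(1-e_0x/H)$, a form of the kind used in
\cite{TS}. Setting $\Phi=gZ=r^{N/2}Z/h$, with $h=m\rho+c$, we obtain
\beq
\Big(\frac{\Delta Z'}{h^2}\Big)'=
\Big[\frac{\Lambda(h-e_0)}{h^3}
-\frac{\omega^2\rho^{2+2/p}}{p^2\Delta h^2}\Big]Z\,.
\label{Zeq}
\eeq
If $y$ is any solution of the static \emph{tensor} equation
$(\Delta y')'=\Lambda y$, then
\beq
Z=\tilde h\,y-b_0\,\Delta y'\,,\qquad \tilde h=(m+2c)\rho-c\,,\qquad
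b_0=\frac{2N(m+c)}{p\Lambda}\,,
\label{Zsol}
\eeq
solves (\ref{Zeq}) at $\omega=0$. To verify this, note the identities
$b_0\Lambda=m+2c+\Lambda e_0$ and $b_0\Lambda e_0=4c(m+c)$. The first gives
$\Pi\equiv\Delta Z'=-\Lambda e_0\Delta y+\tilde h\Delta y'$, and then
\begin{align}
h\Pi'-2m\Pi-\Lambda(h-e_0)Z={}&
\Lambda e_0\big[\tilde h-(2\rho-1)h+2m\Delta\big]y\nonumber\\
&+\big[2(m+2c)h-2m\tilde h-b_0\Lambda e_0\big]\Delta y'\,.
\end{align}
Both brackets vanish identically, which is the static equation.

Take $y$ regular with $y(1)=1$. Then $Z(1)=m+c=h(1)$, so $u=r^{N/2}Z/h$ is
correctly normalized. At large $\rho$ we have $\Delta y'\simeq L\rho y$, so
$Z/(hy)\to(m+2c-b_0L)/m$. Moreover,
\beq
m+2c-b_0L=\lambda+N^2-\frac{N(2\lambda+Np)}{l+p}=\frac{l(l-1)^2}{l+p}\,.
\eeq
It follows that
\beq
C^{(S)}=\frac{l(l-1)}{(l+n+1)(l+n+2)}\;C^{(T)}\,.
\label{CS}
\eeq

\subsection{The Far-Field Regime}

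In terms of $t=r_*$, all three potentials equal $(\nu^2-\frac14)/t^2+\delta V$
with $\delta V=O(t^{-2-p})$. For later use we allow $\Im\omega\ge0$. Without
$\delta V$ the outgoing solution is
$\psi_0=(-2i\omega t/\pi)^{1/2}K_\nu(-i\omega t)$, and for $|\omega|t\le1$
\beq
\psi_0=\gamma(\omega)\,t^{1/2-\nu}\big[1+O(\omega^2t^2)\big]\,,\qquad
\gamma(\omega)=\frac{\Gamma(\nu)}{\sqrt\pi}
\Big(\frac{2i}\omega\Big)^{\nu-1/2}.
\eeq
The full solution obeys the Volterra equation
$\psi(t)=\psi_0(t)+\int_t^\infty{\cal K}_\omega(t,t')\,\delta V(t')\psi(t')\,dt'$,
where ${\cal K}_\omega$ is the Green function of the Bessel problem. With
$w(t)=(t^{-1}+|\omega|)^{\nu-1/2}e^{-t\Im\omega}$, the standard estimates
\cite{Newton} are
\beq
\psi_0/\gamma=O\big(w(t)\big)\,,\qquad
{\cal K}_\omega(t,t')=O\big(t'\,w(t)/w(t')\big)\,,\qquad t'\ge t\,.
\eeq
Since $\int^\infty t|\delta V|\,dt<\infty$, the iteration converges uniformly
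in $\omega$. Thus $\psi/\gamma$ tends, as $\omega\to0$, to the static
solution $u_\infty\simeq t^{1/2-\nu}$.

To find the rate, subtract the two Volterra equations. For $|\omega|t'\le1$
one has ${\cal K}_\omega-{\cal K}_0=O\big(\omega^2t'^3(t'/t)^{\nu-1/2}\big)$,
and this region contributes a relative error
$O(\omega^2\int^{1/|\omega|}t'^{1-p}dt')$. The region $|\omega|t'>1$
contributes $O(|\omega|^p)$. Gronwall's inequality then gives, at fixed $r$,
\beq
\frac\psi{\gamma(\omega)}=u_\infty+O(\epsilon)\,,\qquad
\epsilon=\begin{cases}|\omega^2\ln|\omega||\,,&n=1\,,\\
|\omega|^2\,,&n\ge2\,.\end{cases}
\label{far}
\eeq
By the differential equation, the same estimate holds for the radial
derivative.

\subsection{Continuing the solution through the horizon}
\label{cont}

We now take any $\omega>0$ and continue $\psi$ to the sector
$0\le\arg r\le\pi/p$. There are no singular points inside this sector, and
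the asymptotic form of $\psi$ persists in it. On the interval $0<r<1$ the
equation is again real, so the flux $J[\psi]=f\Im(\bar\psi\,\partial_r\psi)$
is constant there. Passing above $r=1$ adds $i\pi/p$ to $r_*$, and therefore
$J[\psi]=\omega(|a|^2e^{-2\pi\omega/p}-|b|^2e^{2\pi\omega/p})$. Combining
this with (\ref{defA}) gives, for all three types,
\beq
|\cA_l|^2=\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+X}\,,\qquad
X\equiv-\frac{e^{2\pi\omega/p}}\omega\,J[\psi]\,.
\label{AX}
\eeq

We evaluate $X$ at $r=0$, which we approach along the other edge of the
sector, $r=e^{i\pi/p}s$. There $f$ becomes $F=1+s^{-p}$, the metric function
for negative mass, and
\beq
r_*=e^{i\pi/p}(z+z_0)\,,\qquad z=\int_0^s\frac{ds}F\,,\qquad
z_0=\frac\pi{p\sin(\pi/p)}\,.
\eeq
Hence $\psi=e^{ikz_0}\Psi$, where $k=\omega e^{i\pi/p}$ and
\beq
-\Psi_{zz}+U\Psi=k^2\Psi\,,\qquad \Psi\simeq e^{ikz}\quad(z\to\infty)\,.
\label{half}
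\eeq
Since $|e^{ikz_0}|^2=e^{-2\pi\omega/p}$, we have simply $X=-J[\Psi]/\omega$.

For the rest of this subsection we consider tensor and vector modes. With
$q=NF/(2s)$ and $W=F/s^2$, the potential $U$ is real and equals
\beq
W\Big[\nu^2-\frac14+\frac{\kappa N^2}4s^{-p}\Big]=
\begin{cases}q^2+q_z+\lambda W&(T)\,,\\ q^2-q_z+mW&(V)\,.\end{cases}
\label{U}
\eeq
We study (\ref{half}) for all $k\ne0$ with $\Im k\ge0$. The origin is a
regular singular point in $s$, and Frobenius' method gives
\beq
\Psi=s^{N/2}\big[-d(k)\ln s+O(1)\big]\quad(T)\,,\qquad
\Psi=s^{-N/2}\big[d(k)+O(s^p)\big]\quad(V)\,.
\eeq
The coefficient $d(k)$ is analytic for $\Im k>0$ and continuous up to real
$k\neq0$, where $d(-k)=\overline{d(k)}$. On this ray we normalize the
decaying static solution by $u_\infty\simeq s^{1/2-\nu}$, and call its
coefficient $d_0$.

These coefficients never vanish. If one did, the solution would be a multiple
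of the real regular solution, which behaves as $s^{N/2}$ or $s^{3N/2}$. For
real $k\ne0$ this is impossible because $\Psi$ carries flux. In the other
cases, integration by parts in the tensor case gives
$k^2\int|\Psi|^2dz=\int(|\Psi_z-q\Psi|^2+\lambda W|\Psi|^2)\,dz>0$, which is
impossible for $\Im k>0$ or $k=0$. For vectors, replace $q$ by $-q$ and
$\lambda$ by $m$. The same identity on $(z_1,\infty)$ shows that $u_\infty$
cannot vanish at any $z_1>0$. Applying (\ref{far}) with $t=z+z_0$, we find
\beq
B(k)\equiv\frac{d(k)}{\gamma(k)\,d_0}\longrightarrow1\qquad(k\to0)\,.
\label{B}
\eeq

The two types can now be put in a common form. For tensors, set
$\tilde\Psi=\Psi$ and $D=d$. For vectors, set $D=kd$ and make the Darboux
transformation $\tilde\Psi=k^{-1}u_\infty(\Psi/u_\infty)_z$, so that
$(u_\infty\tilde\Psi)_z=-ku_\infty\Psi$. In both cases
\beq
\tilde\Psi=s^{N/2}D(k)\big[M(k)-\ln s+O(s^p\ln s)\big]\,,
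\label{DM}
\eeq
which defines an analytic function $M(k)$. Furthermore,
$|\tilde\Psi e^{-ikz}|\to1$ at infinity, and $\tilde\Psi$ solves an equation
of the form (\ref{half}) with a real potential $\tilde U$. This potential is
$O(z^{-2})$ everywhere and equals $-1/(4z^2)+O(z^{-2+p/N})$ near the origin.
The flux of $\tilde\Psi$ at $z=0$ is $|D|^2\Im M$. Therefore
\beq
|D|^2\Im M=k\quad(k\ \text{real})\,,\qquad
|D|^2\Im M=\Im(k^2)\int_0^\infty|\tilde\Psi|^2dz\quad(\Im k>0)\,.
\label{ImM}
\eeq

It remains to return to real $r$, where $\ln s=\ln r-i\pi/p$, and take
$r\to0$. For tensors, (\ref{DM}) gives $J[\Psi]=-|D|^2(\pi/p+\Im M)$. For
vectors, writing $\Psi=u_\infty\cdot(\Psi/u_\infty)$ gives
$J[\Psi]=|\Psi/u_\infty|^2J[u_\infty]+\omega\Im(\bar\Psi\tilde\Psi)$, and here
$\bar\Psi\tilde\Psi=-\omega|d|^2(M-\ln s)+o(1)$. Thus
\beq
X^{(T)}=X_1\,,\qquad X^{(V)}=X_1+X_2\,,
\label{Xsplit}
\eeq
where, with $k=\omega e^{i\pi/p}$,
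\beq
X_1=\frac{|D|^2}\omega\Big(\frac\pi p+\Im M\Big)\,,\qquad
X_2=-\frac{|d|^2}{d_0^2}\,\frac{J[u_\infty]}\omega\,.
\label{X12}
\eeq
For tensors the same computation at $k=0$ gives $J[u_\infty]=-\pi d_0^2/p$.
In that case $X_2$ is the first term of $X_1$, and (\ref{ImM}) implies
$X^{(T)}\ge X_2$.

The static flux can also be read off at the horizon. Up to a phase,
$u_\infty$ is the real exterior solution with $\cW(u,u_\infty)=-2\nu C$, so
it contains the term $-(2\nu C/p)\ln(r-1)$. The logarithm acquires $i\pi$
inside the horizon, and
\beq
J[u_\infty]=-4\pi\nu^2C^2/p\,.
\label{Jstatic}
\eeq

\section{The Absorption Coefficient}

\subsection{Low-energy result}

At the horizon, $|\cW(\varphi,\psi)|=2\omega|a|$. On the other hand,
(\ref{phi}) and (\ref{far}) give
$\cW(\varphi,\psi)/\gamma=-2\nu C+i\omega\,\cW(u_1,u_\infty)+O(\epsilon)$.
The term linear in $\omega$ is purely imaginary and affects the modulus only
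at second order. At fixed $l$ and $n$ we therefore have
\beq
|\cA_l|^2=\cP_l(\omega)\big[1+O(\epsilon)\big]\,,\qquad
\cP_l(\omega)\equiv\frac{4\pi}{C^2\,\Gamma(\nu+1)^2}
\Big(\frac\omega2\Big)^{2l+n+2}.
\label{low}
\eeq
With (\ref{CTV}) this is the tensor and vector result of \cite{CEKT,CCG}.
With (\ref{CS}), and restoring $r_H$, it gives our first main result:
\beq
\boxed{\;\cP_l^{(S)}=4\pi\Big(\frac{\omega r_H}2\Big)^{2l+n+2}
\left[\frac{(l+n+1)(l+n+2)}{l(l-1)}\;
\frac{\Gamma\big(1+\frac l{n+1}\big)^2}
{\Gamma\big(1+\frac{2l}{n+1}\big)\,\Gamma\big(l+\frac{n+3}2\big)}\right]^2.\;}
\label{PS}
\eeq

To compare the three types, write
\beq
\frac{\cP_l^{(V)}}{\cP_l^{(T)}}=\Big[\frac{l+n+2}{l-1}\,R_l\Big]^2,\qquad
R_l=\frac{\Gamma(1+L-\frac1p)\,\Gamma(1+L+\frac1p)}{\Gamma(1+L)^2}
=\prod_{j\ge1}\Big[1-\frac1{(l+jp)^2}\Big]^{-1}.
\label{R}
\eeq
Clearly $R_l>1$. Replacing each numerator $1$ by $p^2$ increases the product
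and makes it telescope to $(l+p)/l$, which is the corresponding factor for
scalars. Hence
\beq
\cP_l^{(S)}>\cP_l^{(V)}>\cP_l^{(T)}\qquad\text{for all } l\ge2,\ n\ge1\,.
\eeq
At $n=0$ the first inequality becomes an equality, as required by the
equivalence of polar and axial modes in four dimensions \cite{Chandra}.

Table~1 compares (\ref{PS}) with the scalar values of \cite{CEKT}, which are
too small by factors between about $14$ and $280$. The part of the potential
frozen in that work does not become small as $\omega\to0$, so the
approximation changes the leading coefficient.

\begin{table}[t]
\begin{center}
$\begin{array}{ccccc}\hline\hline
\rule[-2mm]{0mm}{7mm} n&\text{tensor}&\text{vector}&
\text{scalar, Eq.~(\ref{PS})}&\text{scalar, Ref.~\cite{CEKT}}\\\hline
\rule{0mm}{5mm}2&1.7\cdot10^{-4}&7.3\cdot10^{-3}&3.8\cdot10^{-2}&2.7\cdot10^{-3}\\
4&3.2\cdot10^{-6}&2.2\cdot10^{-4}&2.5\cdot10^{-3}&3.4\cdot10^{-5}\\
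6&3.1\cdot10^{-8}&3.2\cdot10^{-6}&6.2\cdot10^{-5}&2.2\cdot10^{-7}\\\hline\hline
\end{array}$
\end{center}
\caption{Coefficient of $(\omega r_H)^{n+6}$ in the $l=2$ absorption
probability.}
\end{table}

\subsection{Bounds at all energies}
\label{bounds}

We return to tensor and vector modes. Equations (\ref{B}), (\ref{X12}),
(\ref{Jstatic}) and (\ref{low}) combine into
\beq
X_2=|B(k)|^2\,X_0\,,\qquad X_0\equiv\frac\omega{T_H\,\cP_l(\omega)}\,.
\label{X2}
\eeq
We shall prove that $X_1>3$ and $|B|\ge1$. Steps A--C concern real $k>0$, and
step D transfers the results to $k=\omega e^{i\pi/p}$. A prime now denotes
the derivative of a function with respect to its argument.

\bigskip\noindent{\it A. A Positivity Property}\medskip

\noindent A function on $z>0$ is completely monotone if its derivatives
alternate in sign or, equivalently, if it is the Laplace transform of a
positive measure \cite{Widder}. Suppose that $U$ is completely monotone and
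$O(z^{-2})$ at infinity. We show, in the spirit of Hartman \cite{Hartman},
that $I=|\Psi|^2$ is then completely monotone, and that it increases when a
completely monotone term is added to $U$.

Being a product of two solutions, $I$ satisfies
\beq
I'''+4k^2I'=4UI'+2U'I\,.
\label{third}
\eeq
It is the only solution tending to $1$ at infinity, since the other two,
$\Re\Psi^2$ and $\Im\Psi^2$, oscillate. If $I_1$ is completely monotone, so
is $-4UI_1'-2U'I_1$. Divide the measure of the latter, a measure in the
Laplace variable $\tau$, by $\tau(\tau^2+4k^2)$, and call the Laplace
transform of the result ${\sf K}I_1$. Then ${\sf K}I_1$ solves (\ref{third})
with $I_1$ on the right-hand side, and
\beq
{\sf K}I_1\le\frac1{4k^2}\int_z^\infty(-4UI_1'-2U'I_1)\,dz\le\frac{UI_1}{k^2}\,.
\eeq
So $\sum_{j\ge0}{\sf K}^j1$ converges where $U<k^2$, and equals $I$ there. It
is the Laplace transform of a positive measure, which grows with the measure
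of $U$. By Landau's theorem \cite{Widder}, the abscissa of convergence of
such a transform is a singular point. As $I$ is analytic for all $z>0$, the
representation holds for all $z>0$, and both claims follow. In particular,
$I\ge1$, and $\ln I$ is decreasing and convex.

This applies to the Bessel potential $(\nu^2-\frac14)/z^2$. It also applies
to $W$ and to the vector potential (\ref{U}) with any $m\ge0$. Indeed,
$-\partial_zs^{-j}=j(s^{-j-1}+s^{-j-1-p})$, so all negative powers of $s$ are
completely monotone in $z$.

\bigskip\noindent{\it B. A Lower Bound on $|D|$}\medskip

\noindent Consider first tensors, with any $\lambda\ge0$. We follow the flux
along a complex path, as in Hille's Green transform \cite{Hille}. Let
$y=s^{-N/2}\Psi$, $\Pi=s^Ny_z$ and $\eta=\int_0^ss^Nds/F$. Along a curve on
which $\eta=-t$, with $t>0$,
\beq
\frac{dy}{dt}=-s^{-2N}\Pi\,,\qquad
\frac{d\Pi}{dt}=(k^2-\lambda W)\,y\,,\qquad
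\frac{d\ln s}{dt}=-s^{-N-1}-s^{-2N}\,.
\eeq
Choose the curve that leaves the origin with $\alpha\equiv\arg s=\pi/(2N)$.
Since $2N\eta=s^{2N}[1-2Ns^p/(2N+p)+\dots]$, it starts inside the sector
$\pi/(2N)<\alpha<\pi/(N+1)$. It cannot leave this sector, because
\beq
\frac{d\alpha}{dt}=\frac{\sin[(N+1)\alpha]}{|s|^{N+1}}
+\frac{\sin(2N\alpha)}{|s|^{2N}}
\eeq
is positive on the lower edge and negative on the upper one. The closed
sector contains no singular point other than $s=0$, and $\eta$ is bounded on
its bounded parts. The curve therefore runs to infinity, where $y$ and $\Pi$
decay exponentially. Inside the sector, $\sin(2N\alpha)<0$ and
$\Im W=\Im(s^{-2}+s^{-N-1})<0$. Hence
\beq
\frac d{dt}\Im(\bar y\,\Pi)=-|s|^{-2N}\sin(2N\alpha)\,|\Pi|^2
-\lambda\,\Im W\,|y|^2\ge0\,,
\eeq
and the right-hand side is not identically zero. So $\Im(\bar y\Pi)$ is
negative at $t=0$, where by (\ref{DM}) it equals $|D|^2[\Im M-\pi/(2N)]$.
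Using (\ref{ImM}), we obtain
\beq
|D(k)|^2>\frac{2N}\pi\,k\qquad(k>0)\,.
\label{Dbound}
\eeq

For vectors with $m=0$, Eq.~(\ref{U}) shows that
$\Psi^{(V)}=(\partial_z-q)\Psi^{(T)}/(ik)$, where the tensor solution has
$\lambda=0$. The two have the same $|D|$, so (\ref{Dbound}) holds for $m=0$.
By step A, $|d|^2=\lim_{s\to0}s^N|\Psi|^2$ does not decrease with $m$. Thus
(\ref{Dbound}) holds for every vector mode as well.

\bigskip\noindent{\it C. A Lower Bound on $|B|$}\medskip

\noindent Let $u_0$ be the regular static solution, which behaves as
$s^{N/2}$ or $s^{3N/2}$ at the origin and as $C_0z^{\nu+1/2}$ at infinity.
Set $Q=u_0'/u_0$, so that $Q'=U-Q^2$. For tensors $Q\ge q$, since
$y=s^{-N/2}u_0$ obeys $(s^Ny')'=\lambda Ws^Ny$. For vectors $Q>0$, since
$U>0$. We first show that
\beq
(\nu+\tfrac12)\,U<(\nu-\tfrac12)\,Q^2\,.
\label{UQ}
\eeq

For tensors, $U<(\nu^2-\frac14)W$, so it suffices to prove that
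$Q>Q_0\equiv(\nu+\frac12)\sqrt W$. This holds near the origin. At a first
point of contact we would have $q\le Q_0$, that is, $N\sqrt F\le2\nu+1$, and
then
\beq
(Q-Q_0)'=Ws^{-p}\left\{\Big(\nu+\frac12\Big)
\Big[\frac1{\sqrt F+1}+\frac p{2\sqrt F}\Big]-\frac{N^2}4\right\}>0\,,
\eeq
because the square bracket exceeds $N/(2\sqrt F)$. This is impossible at a
first contact from above.

For vectors, (\ref{UQ}) holds near the origin, where $U/Q^2\to1/3$. Put
$\beta=3N^2/(4\nu^2-1)<3$ and $\sigma=s^{-p}$. Then
\beq
\sqrt{\nu^2-\tfrac14}\,\big(U^{-1/2}\big)'=
\Big[1+(\beta-1)\frac\sigma F\Big]^{-1/2}
\Big[1+\frac p2\Big(\frac\sigma F+\frac{\beta\sigma}{1+\beta\sigma}\Big)\Big]>1\,,
\label{Vslope}
\eeq
since the first factor is at least $(1+\sigma/F)^{-1}$ and $p\ge2$. At a
first point of equality in (\ref{UQ}), $1/Q$ would reach
$[(\nu-\frac12)/((\nu+\frac12)U)]^{1/2}$ from below, with slope
$1/(\nu+\frac12)$. By (\ref{Vslope}) the latter function has a larger slope,
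which is again a contradiction.

Now define $\zeta(z)=(\nu+\frac12)/Q$. By (\ref{UQ}), $\zeta'>1$; also
$\zeta(0)=0$ and $\zeta/z\to1$ at infinity. Write the regular solution of
(\ref{half}) as $u_0v$, with $v$ real and $v(0)=1$. Then
\beq
v''+\frac{2\nu+1}\zeta\,v'+k^2v=0\,.
\label{veq}
\eeq
We compare this with the Bessel equation obtained by setting $\zeta=z$. Let
$\psi_0(\zeta)$ be the outgoing Bessel solution of Section 3.2 at frequency
$k$, and put
\beq
I=|\psi_0|^2\,,\qquad \psi_0'/\psi_0=-\varepsilon+i\tilde k\,,\qquad
\tilde k=k/I\,.
\eeq
By step A, $\varepsilon\ge0$, $\varepsilon'\le0$ and $\tilde k\le k$. The
Riccati equation for $\psi_0$ gives
$k^2-\tilde k^2=(\nu^2-\frac14)/\zeta^2-\varepsilon^2+\varepsilon'$. Hence
\beq
0\le k^2-\tilde k^2\le Q^2-\varepsilon^2\,.
\label{keps}
\eeq
Consider the quantity
\beq
E(\zeta,v,v')=\zeta^{2\nu+1}I\,\big|v'+(Q+\varepsilon-i\tilde k)v\big|^2\,.
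\eeq
It is the squared modulus of the weighted Wronskian of $v$ and
$\zeta^{-\nu-1/2}\psi_0$, and would be constant if $\zeta'=1$. In other
words, $\partial_\zeta E=-(v'\partial_v+v''\partial_{v'})E$, with $v''$ taken
from (\ref{veq}). It follows that
\begin{align}
\frac{dE}{dz}&=2(\zeta'-1)\,\zeta^{2\nu+1}I\,S\,,\nonumber\\
S&=(Q-\varepsilon)v'^2+(k^2-\tilde k^2+Q^2-\varepsilon^2)\,vv'
+k^2(Q+\varepsilon)v^2\,.
\end{align}

We claim that $S\ge0$. By (\ref{keps}), the outer coefficients are
non-negative and the middle one lies between $0$ and $2(Q^2-\varepsilon^2)$.
Where $Q\le k$, its square is therefore at most $4k^2(Q^2-\varepsilon^2)$,
and $S$ is a non-negative form.

The region $Q>k$ is an initial interval, since $Q$ decreases. On it,
$\theta=v'/v$ obeys $\theta'=-\theta^2-2Q\theta-k^2$, and near the origin
$-k^2/Q<\theta<0$. These bounds persist: at $\theta=0$ we have $\theta'<0$,
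while at $\theta=-k^2/Q$ we have $\theta'=k^2(1-k^2/Q^2)>0$ and the lower
bound is decreasing. Consequently
\beq
S/v^2=(\theta+Q+\varepsilon)\big[(Q-\varepsilon)\theta+k^2\big]
-\tilde k^2\theta\ge0\,,
\eeq
because both factors and the last term are non-negative.

Thus $E$ does not decrease. At the origin $E=4\nu^2|\gamma(k)|^2$. At
infinity $E\to|\cW(u_0v,\Psi)|^2/C_0^2$. Evaluating Wronskians at the origin
gives $\cW(u_0v,\Psi)/\cW(u_0,u_\infty)=d/d_0$, while
$|\cW(u_0,u_\infty)|=2\nu C_0$. So $E(\infty)/E(0)=|B|^2$, and
\beq
|B(k)|\ge1\qquad(k>0)\,.
\label{Bbound}
\eeq

\bigskip\noindent{\it D. From Real to Complex $k$}\medskip

\noindent We need the behaviour at large $|k|$. In the variable $\tau=|k|z$,
the rescaled potential $\tilde U/|k|^2$ tends to $-1/(4\tau^2)$ and is
dominated by a constant times $\tau^{-2}$. The Volterra equation from
infinity then shows that $\tilde\Psi$ tends, up to a phase and uniformly in
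$\arg k$, to $(-2ikz/\pi)^{1/2}K_0(-ikz)$. On bounded intervals of $\tau$ the
potential differs from its limit by $O(|k|^{-p/N}\tau^{-2+p/N})$. The
Volterra equations from the origin therefore give the convergence of the
solutions normalized as $\sqrt\tau$ and $\sqrt\tau\ln\tau$, and so of the two
coefficients in (\ref{DM}). Since $z\simeq s^N/N$,
\beq
\frac{|D|^2}{|k|}\to\frac{2N}\pi\,,\qquad
\Im M\to\frac1N\Big(\frac\pi2-\arg k\Big)\qquad(|k|\to\infty)\,.
\label{high}
\eeq

The functions $1/B$ and $k/D^2$ are analytic in the upper half-plane. By
(\ref{B}) they tend to $1$ and $0$ at the origin, and by (\ref{high}) their
moduli tend to $0$ and $\pi/(2N)$ at infinity. The maximum modulus principle,
with (\ref{Dbound}) and (\ref{Bbound}), gives for $\Im k\ge0$
\beq
|B|\ge1\,,\qquad \xi\equiv\ln\frac{\pi|D|^2}{2N|k|}>0\,.
\eeq
Let $\mu=(2N/\pi)\Im M$. By (\ref{ImM}), $\mu\ge0$ in the first quadrant,
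$\mu=0$ on the imaginary axis, and $\mu=e^{-\xi}\ge1-\xi$ on the positive
real axis. The harmonic function $\mu+\xi-1+(2/\pi)\arg k$ is thus bounded
below in the quadrant and non-negative on its edges, apart from the points
$0$ and $\infty$. By the extended maximum principle \cite{Ransford}, it is
non-negative throughout. At $\arg k=\pi/p$ this gives
\beq
X_1=\Big(\frac{2N}p+\mu\Big)e^\xi>\frac{2N}p+\mu+\xi
\ge\frac{2N}p+1-\frac2p=3\,.
\eeq

Together with (\ref{Xsplit}) and (\ref{X2}), this proves our second main
result. For all $n\ge1$, $l\ge2$ and $\omega>0$,
\beq
\boxed{\;|\cA_l^{(T)}|^2\le
\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+\max\{3,X_0^{(T)}\}}\,,\qquad
|\cA_l^{(V)}|^2<\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+3+X_0^{(V)}}\,,\;}
\label{main}
\eeq
where $X_0=\omega/(T_H\cP_l)$ is given in closed form by (\ref{CTV}) and
(\ref{low}). In both cases $X>3$ strictly.

Neither constant can be improved. As $\omega\to0$, Eq.~(\ref{low}) gives
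$X/X_0\to1$. As $\omega\to\infty$, Eq.~(\ref{high}) gives $X_1\to3$, while
$X_2^{(V)}=O(\omega^{-2})$. The reflection probability therefore satisfies
\beq
1-|\cA_l|^2>\frac4{e^{\omega/T_H}+3}\,,
\eeq
and the ratio of the two sides tends to $1$ at high energy.

The tensor equation also governs a massless scalar field in the bulk. The
proof of the first bound in (\ref{main}) uses only $\lambda\ge0$ and
$\nu\ge1$, so it covers that field for every $l\ge0$.

\subsection{Four and five dimensions}

The vector bound also holds for $n=0$. In that case $r_*=r+\ln(r-1)$, which
equals $-z+i\pi$ on the ray $r=-s$. Equation (\ref{Xsplit}) follows as
before, now with $k=-\omega$ real. Steps A--C are unchanged, except that
(\ref{Vslope}) holds because $\beta<1$. Step D is not needed, since
(\ref{ImM}) and (\ref{Dbound}) give directly $X_1=\pi|D|^2/\omega-1>3$. Polar
and axial modes have the same absorption probability \cite{Chandra}, so the
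second bound in (\ref{main}) applies to all gravitons in four dimensions.

In higher dimensions, however, the restriction to tensor and vector modes
cannot simply be dropped. Take scalar modes with $n=1$. Then $k=i\omega$, and
(\ref{half}) is a real equation with a pole at $h=0$, that is, at
$\rho=-s^2=-6/m$.

This pole is not a branch point. The exponents of (\ref{Zeq}) there are $0$
and $3$, and the Frobenius condition for the absence of a logarithm is linear
in $\omega^2$. Its constant term vanishes, because (\ref{Zsol}) provides two
regular static solutions. The coefficient of $\omega^2$ is proportional to
$\Lambda e_0/m+\rho-2$, which vanishes too, since $\Lambda e_0=2m+6$. Hence
$\Psi$ is real on both sides of the pole. Near the origin
$\Psi=s^{3/2}[-D\ln s+O(1)]$ with $D$ real and continuous in $\omega$, and
the flux calculation of Section \ref{cont} gives
\beq
X^{(S)}=\frac{\pi D^2}{2\omega}\,.
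\eeq

For large $\omega$, the argument leading to (\ref{high}) applies along a path
that avoids the pole with $\Re z$ increasing, and gives $D>0$. For small
$\omega$, $\Psi$ approaches a positive multiple of $u_\infty$, obtained from
(\ref{Zsol}) with $y$ the Legendre function of the second kind of argument
$1+2s^2$. This $y$ is positive and diverges logarithmically at $s=0$. The
ratio $Z/(hy)$ tends to $[m+2c+b_0(L+1)]/m>0$ at infinity and to $-1$ at the
origin, so $D<0$. Therefore $D$ vanishes at some intermediate frequency. For
$n=1$ and every $l\ge2$,
\beq
|\cA_l^{(S)}|^2\le1-e^{-\omega/T_H}\,,\qquad
\text{with equality at some }\omega>0\,.
\eeq
At that frequency $X^{(S)}=0$, and the scalar mode is more transparent than
any tensor or vector mode.

\section{Energy Emission Rate}

Perturbations of type $P=T,V,S$ radiate at the rate
\beq
\frac{d^2E^{(P)}}{dt\,d\omega}=\frac1{2\pi}\sum_{l\ge2}N_l^{(P)}\,
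\frac{\omega\,|\cA_l^{(P)}|^2}{e^{\omega/T_H}-1}
=\frac1{2\pi}\sum_{l\ge2}\frac{N_l^{(P)}\,\omega}{e^{\omega/T_H}+X^{(P)}}\,.
\eeq
The multiplicities $N_l^{(P)}$ grow polynomially with $l$ \cite{Rubin}. For
tensor and vector modes, Section \ref{bounds} gives at every energy
\beq
\frac{d^2E^{(P)}}{dt\,d\omega}\le\frac1{2\pi}\sum_{l\ge2}N_l^{(P)}
\min\Big\{T_H\,\cP_l^{(P)}(\omega),\;\frac\omega{e^{\omega/T_H}+3}\Big\}\,.
\label{rate}
\eeq
The leading low-energy power law of each partial wave is thus a ceiling for
its entire spectrum. Since $\cP_l$ decreases factorially with $l$,
(\ref{rate}) also shows that all tensor and vector modes with $l\ge3$
together are smaller than the quadrupole by $O(\omega^2)$ as $\omega\to0$.

For the quadrupole, the multiplicities are
\begin{gather}
N_2^{(S)}=\frac{(n+2)(n+5)}2\,,\qquad
N_2^{(V)}=\frac{(n+1)(n+3)(n+5)}3\,,\nonumber\\
N_2^{(T)}=\frac{n(n+3)(n+4)(n+5)}{12}\,.
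\end{gather}
Using (\ref{PS}) and (\ref{R}), the ratios of the low-energy rates are
\beq
\frac{N_2^{(V)}\cP_2^{(V)}}{N_2^{(S)}\cP_2^{(S)}}
=\frac{8(n+1)\,R_2^2}{3(n+2)(n+3)}\,,\qquad
\frac{N_2^{(T)}\cP_2^{(T)}}{N_2^{(S)}\cP_2^{(S)}}
=\frac{2n}{3(n+2)(n+3)(n+4)}\,.
\eeq
The product in (\ref{R}) decreases with $n$, so neither ratio increases for
$n\ge1$, and both tend to zero as $n\to\infty$. At $n=1$, where $R_2=3\pi/8$,
they equal $\pi^2/16$ and $1/90$. Higher scalar partial waves can only add to
the scalar rate. In the limit $\omega\to0$, scalar modes therefore carry a
fraction of at least
\beq
\Big(1+\frac{\pi^2}{16}+\frac1{90}\Big)^{-1}>0.61
\eeq
of the total graviton flux for every $n\ge1$, and this fraction tends to one
at large $n$. Table~2 lists the quadrupole shares. For comparison,
\cite{CEKT} assigned $85\%$ to vector modes at $n=2$ and $97\%$ at $n=6$.

\begin{table}[t]
\begin{center}
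$\begin{array}{ccccc}\hline\hline
\rule[-2mm]{0mm}{7mm}&n=1&n=2&n=4&n=6\\\hline
\rule{0mm}{5mm}\text{scalar}&61\%&67\%&74\%&78\%\\
\text{vector}&38\%&32\%&25\%&21\%\\
\text{tensor}&0.7\%&0.7\%&0.6\%&0.4\%\\\hline\hline
\end{array}$
\end{center}
\caption{Shares of the $l=2$ graviton flux as $\omega r_H\to0$.}
\end{table}

\section{Conclusions}

The low-energy absorption probabilities of a $(4+n)$-dimensional
Schwarzschild black hole are now available in closed form, with controlled
errors, for all three types of gravitational perturbation. The scalar
probability is a rational multiple of the tensor one, and it is the largest
of the three in every partial wave. Although scalar quadrupole modes are the
least numerous, they dominate the low-energy spectrum for every $n\ge1$.

Beyond low energies, we expressed the emission rate through a scattering
problem in the negative-mass geometry, where positivity arguments can be
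used. For tensor and vector modes this gave explicit upper bounds at all
energies. They reduce to the known low-energy formulae at one end of the
spectrum, and reproduce the exponentially small reflection probability at the
other. In particular, the distribution $1/(e^{\omega/T_H}+3)$, first met at
imaginary frequencies, bounds the physical number of quanta in each of these
modes.

The bounds are one-sided, and we do not claim that they are accurate near the
top of the potential barrier. We have not obtained an all-energy bound for
scalar modes with $n\ge2$. The scalar dominance proved here concerns low
energies only; in the integrated power, the multiplicity of the tensor modes
becomes important at large $n$ \cite{CCG}. Whether the ordering
$|\cA_l^{(S)}|^2>|\cA_l^{(V)}|^2>|\cA_l^{(T)}|^2$ holds at every energy
remains open.

\end{document}
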